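\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,enumerate,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bg}{\mathsf{bi\text{-}GA}}
\newcommand{\bigd}{\mathsf{bi\text{-}GD}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fR}{\mathfrak{R}}
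\newcommand{\down}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\sm}{\smallsetminus}
\newcommand{\benroman}{\begin{enumerate}[\normalfont (i)]}
\newcommand{\eroman}{\end{enumerate}}

\title[Logics of co-trees that omit an alternating comb]{There are only countably many bi-intermediate logics of co-trees that omit an alternating comb}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bi-Gödel algebras are the algebraic models of $\bigd$, the bi-intuitionistic logic of co-trees. Martins proved that the locally tabular extensions of $\bigd$, which are those that omit a finite comb, are finitely axiomatizable and hence countable in number. We extend this theorem beyond local tabularity. We introduce two sequences $\fA_n$ and $\fB_n$ of combs with alternating teeth, and show that every extension of $\bigd$, axiomatic or not, that proves a subframe formula $\beta(\fA_n)$ or a Jankov formula $\J(\fB_n)$ is finitely axiomatizable, has the finite model property, and is decidable.

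Both sequences are optimal. For a finite co-tree $F$, the logic $\bigd+\beta(F)$ has countably many axiomatic extensions iff $F$ order embeds into some $\fA_n$, and $\bigd+\J(F)$ has countably many iff $F$ is a bi-p-morphic image of some $\fB_n$. Moreover, the duals of the $\fB_n$ generate exactly the intersection of all varieties of bi-Gödel algebras that are not finitely axiomatizable.
\end{abstract}
\maketitle

\section{Introduction}

\textit{Bi-intuitionistic logic} enriches intuitionistic logic with a \textit{co-implication} $\gets$, the order dual of $\to$. Its algebraic semantics is given by \textit{bi-Heyting algebras} \cite{Rauszer}. Adding the axiom $(p\to q)\lor(q\to p)$ produces the logic $\bigd$ of \textit{co-trees}, whose algebras form the variety $\bg$ of \textit{bi-Gödel algebras}. The axiomatic extensions of $\bigd$ correspond to the subvarieties of $\bg$, and its arbitrary finitary extensions correspond to the subquasivarieties \cite{BP}.

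The study of these extensions was begun by Bezhanishvili, Martins and Moraschini \cite{BMM}. They associated a \textit{subframe formula} $\beta(F)$ and a \textit{Jankov formula} $\J(F)$ with each finite co-tree $F$. The first forbids $F$ as a subposet, and the second forbids it as a bi-p-morphic image. With these tools they showed that $\bg$ has $2^{\aleph_0}$ subvarieties, and they identified the locally finite ones.

To state their criterion, write $\tr{X_1,\dots,X_k}$ for the disjoint union of the co-trees $X_1,\dots,X_k$ with a new greatest element added. Let $\bullet$ be the singleton and $\fL_k$ the $k$-element chain. The \textit{finite combs} are $\fC_1\coloneqq\fL_2$ and $\fC_{n+1}\coloneqq\tr{\bullet,\fC_n}$.

\begin{Theorem}[{\cite[Sec.~5]{BMM}}]\label{thm lf}
A variety $\V\subseteq\bg$ is locally finite iff it validates some $\beta(\fC_n)$, iff it validates some $\J(\fC_n)$.
\end{Theorem}

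Thus the variety $\V_{FC}$ generated by the duals of the finite combs is the least one that is not locally finite. Martins and Moraschini \cite{MM} found a finite axiomatization for it. Martins then used better partial orders to prove the theorem that is our starting point.

\begin{Theorem}[{\cite[Thm.~4.4]{Martins}}]\label{thm martins}
Every locally finite variety of bi-Gödel algebras is finitely axiomatizable. There are exactly $\aleph_0$ such varieties.
\end{Theorem}

A variety is \textit{Specht} if all of its subvarieties, itself included, are finitely axiomatizable. Writing $\bg+\varphi$ for the subvariety axiomatized by $\varphi$, Theorem \ref{thm martins} says that $\bg+\beta(\fC_n)$ and $\bg+\J(\fC_n)$ are Specht. We determine exactly which finite co-trees can replace $\fC_n$ in each of these two statements.

The answer involves the \textit{fork} $\fF\coloneqq\tr{\bullet,\bullet}$ and two sequences of \textit{alternating combs}, shown in Figure \ref{fig combs}:
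\begin{align*}
\fA_0&\coloneqq\bullet, & \fA_{n+1}&\coloneqq\begin{cases}\tr{\fL_3,\fA_n}&\text{if $n$ is even,}\\ \tr{\fF,\fA_n}&\text{if $n$ is odd,}\end{cases}\\
\fB_0&\coloneqq\fL_2, & \fB_{n+1}&\coloneqq\tr{\bullet,\tr{\fL_2,\fB_n}}.
\end{align*}

\begin{figure}[h]
\begin{tikzpicture}[mark size=1.6pt]
\draw plot[mark=*] coordinates {(0,0) (.8,.5) (1.6,1) (2.4,1.5) (3.2,2)};
\draw plot[mark=*] coordinates {(.8,.5) (.8,.1) (.8,-.3) (.8,-.7)};
\draw plot[mark=*] coordinates {(2.4,1.5) (2.4,1.1) (2.4,.7) (2.4,.3)};
\draw plot[mark=*] coordinates {(1.4,.2) (1.6,.6) (1.8,.2)};
\draw plot[mark=*] coordinates {(3,1.2) (3.2,1.6) (3.4,1.2)};
\draw (1.6,1)--(1.6,.6) (3.2,2)--(3.2,1.6);
\begin{scope}[xshift=6cm]
\draw plot[mark=*] coordinates {(0,0) (.6,.4) (1.2,.8) (1.8,1.2) (2.4,1.6) (3,2)};
\draw plot[mark=*] coordinates {(1.2,.8) (1.2,.4) (1.2,0)};
\draw plot[mark=*] coordinates {(1.8,1.2) (1.8,.8)};
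\draw plot[mark=*] coordinates {(2.4,1.6) (2.4,1.2) (2.4,.8)};
\draw plot[mark=*] coordinates {(3,2) (3,1.6)};
\end{scope}
\end{tikzpicture}
\caption{The alternating combs $\fA_4$ (left) and $\fB_2$ (right).}
\label{fig combs}
\end{figure}

Our contributions, proved in Theorem \ref{main thm}, Theorem \ref{thm optimal} and Corollary \ref{cor intersection}, are the following.
\begin{itemize}
\item[(C1)] The varieties $\bg+\beta(\fA_n)$ and $\bg+\J(\fB_n)$ are Specht. In fact, each of their universal subclasses is finitely axiomatizable and is determined by its finite members.
\item[(C2)] The variety $\bg+\beta(F)$ is Specht iff $F$ order embeds into some $\fA_n$. The variety $\bg+\J(F)$ is Specht iff $F$ is a bi-p-morphic image of some $\fB_n$. In all other cases there are $2^{\aleph_0}$ subvarieties.
\item[(C3)] The intersection of all non-finitely axiomatizable subvarieties of $\bg$ is the variety generated by the duals of the $\fB_n$.
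\end{itemize}
Either half of (C1) strictly extends Theorem \ref{thm martins}, and neither half covers the other (Remark \ref{rem strict}). Theorem \ref{thm martins} amounts to the lower bound $\V_{FC}$ for the intersection computed in (C3). The first part of (C2) holds for arbitrary sets of subframe formulas. We do not characterize the Specht varieties with other kinds of axioms.

The proofs have three ingredients.
\benroman
\item \textbf{Finite subalgebras.} In \cite{Martins}, local finiteness reduces the problem to finite co-trees. Our varieties are not locally finite, so we need a substitute. We prove that each of their members has the same universal theory as the class of its finite subalgebras. The proof examines a minimal point of the dual space at which finite approximation fails, and builds all the alternating combs below that point.

\item \textbf{Better partial orders.} As in \cite{Martins}, we show that the relevant finite co-trees form a better partial order. There, each branch contains a bounded number of branching points, and induction on that number suffices. Here there is no such bound. We handle long branches by a gap condition on words and by an argument in the style of Kruskal's theorem.

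\item \textbf{Antichains.} For (C2) we need infinite antichains of finite co-trees that avoid a prescribed image. Periodic constructions cover most cases. The last case uses a recursive antichain whose members are assembled from its earlier members.
\eroman

Section \ref{sec bpo} contains the order theory, and Section \ref{sec bg} the background on bi-Gödel algebras. The result on finite subalgebras occupies Section \ref{sec fin}. We prove (C1) in Section \ref{sec count}, and (C2) and (C3) in Section \ref{sec anti}.

\section{Better partial orders}\label{sec bpo}

We use Simpson's presentation of the theory \cite{Simpson}. All quasi-orders in this section are countable and carry the discrete topology. For an infinite $A\subseteq\omega$, let $[A]^\omega$ be the space of infinite subsets of $A$. For $S\in[A]^\omega$, put $S^-\coloneqq S\sm\{\min S\}$.

An \textit{array} in a quasi-order $Q$ is a Borel map $f\colon[A]^\omega\to Q$. Its \textit{restrictions} are its restrictions to the sets $[B]^\omega$ with $B\in[A]^\omega$. It is \textit{bad} if $f(S)\nleq f(S^-)$ for all $S$. A poset with no bad arrays is a \textit{better partial order} (BPO). Well-orders and subposets of BPOs are BPOs. A BPO is well-founded and has no infinite antichains.

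A \textit{partial ranking} of $Q$ is a well-founded partial order $\leq'$ on $Q$ that is contained in $\leq$. For arrays $f$ and $g$, we write $g\leq' f$ (resp.\ $g<'f$) if the domain of $g$ is contained in that of $f$ and $g(S)\leq'f(S)$ (resp.\ $g(S)<'f(S)$) on the whole domain of $g$.

\begin{Theorem}\label{thm tools}
The following hold.
\benroman
\item \emph{(Galvin--Prikry \cite{GP})} For every partition of $[A]^\omega$ into finitely many Borel sets, one of the parts contains $[B]^\omega$ for some $B\in[A]^\omega$.
\item \emph{(Minimal Bad Array Lemma, see \cite{Simpson})} Let $\leq'$ be a partial ranking of $Q$ and $f$ a bad array in $Q$. There is a bad array $g\leq'f$ that is \emph{minimal}, i.e., no array $h<'g$ is bad.
\eroman
\end{Theorem}

By (i), finite disjoint unions of BPOs are BPOs. Also by (i), an array $f$ with no bad restriction can be restricted so that $f(S)\leq f(S^-)$ for all $S$. Every array that we derive from an array $f$ depends only on $f(S)$ and $f(S^-)$, so it is Borel.

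The next order is a version of Friedman's gap condition, for which see \cite{Gordeev,Kriz}. The device of splitting a word at its least weight is known, see, e.g., \cite{Uftring}. We prove the precise statement that we need.

\begin{defi}
A \textit{weighted word} over $Q$ is a string $q_0w_0q_1\dots w_{k-1}q_k$, where $k\geq0$, with \textit{letters} $q_i\in Q$ and \textit{weights} $w_i\in\omega+1$. We write
\[
q_0w_0\dots q_k\sqsubseteq q'_0w'_0\dots q'_{k'}
\]
if there is a strictly increasing $j\colon\{0,\dots,k\}\to\{0,\dots,k'\}$ such that $q_i\leq q'_{j(i)}$ for all $i\leq k$, and $w_i\leq w'_l$ whenever $i<k$ and $j(i)\leq l<j(i+1)$. This relation is a quasi-order.
\end{defi}

\begin{Lemma}\label{lem gap}
Let $f$ be a bad array of weighted words over $Q$. There is a bad array $g$ in $Q$, with domain contained in that of $f$, such that $g(S)$ is always a letter of $f(S)$.
\end{Lemma}
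\begin{proof}
The relation of being a contiguous subword is a partial ranking $\leq'$. Take a minimal bad $g\leq'f$. After restricting, either all values of $g$ are single letters, and we are done, or none is.

In the second case, write $g(S)=u(S)\,w(S)\,v(S)$, where $w(S)$ is the first occurrence of the least weight of $g(S)$. The arrays $u$ and $v$ have no bad restrictions, by minimality. Neither does $w$, since $\omega+1$ is a well-order. Restricting three times, we find $S$ with
\[
u(S)\sqsubseteq u(S^-),\qquad v(S)\sqsubseteq v(S^-),\qquad w(S)\leq w(S^-).
\]
Concatenate the two witnessing maps. The only new requirement concerns the weight $w(S)$, and it holds because $w(S)$ is at most every weight of $g(S^-)$. Hence $g(S)\sqsubseteq g(S^-)$, a contradiction.
\end{proof}

Let $P^\#$ be the set of finite multisets of a poset $P$, including the empty one. The \textit{multiset projectivity relation} of \cite{Martins} is the partial order in which $M\ll M'$ iff there is a surjection $s$ from the occurrences in $M'$ onto those in $M$ with $s(p)\leq p$ for all $p$. The following theorem and its argument are due to Martins.

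\begin{Theorem}[{\cite[Sec.~2]{Martins}}]\label{thm multi}
If $P$ is a BPO, then $(P^\#,\ll)$ is a BPO.
\end{Theorem}
\begin{proof}
Suppose $f$ is bad. After restricting, its values are nonempty. List each value as a word with all weights $0$. By Lemma \ref{lem gap}, we may restrict further so that, for every $S$, there is an injection $e\colon f(S)\to f(S^-)$ with $q\leq e(q)$ for all $q$. As $f(S)\not\ll f(S^-)$, some $p(S)\in f(S^-)$ lies above no member of $f(S)$. We take the first such element in a fixed enumeration of $P$. Then $p(S^-)$ lies above no member of $f(S^-)$, so $p(S)\nleq p(S^-)$. Thus $p$ is a bad array in $P$, a contradiction.
\end{proof}

\section{Bi-Gödel algebras and co-trees}\label{sec bg}

A \textit{bi-Heyting algebra} is a bounded distributive lattice with operations $\to$ and $\gets$ such that $c\leq a\to b$ iff $c\land a\leq b$, and $a\gets b\leq c$ iff $a\leq b\lor c$. It is a \textit{bi-Gödel algebra} if it satisfies $(p\to q)\lor(q\to p)\approx1$. The variety $\bg$ is finitely axiomatizable. We write $\mathbb V(\mathsf K)$ for the variety generated by a class $\mathsf K$.

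We recall the duality theory from \cite[Secs.~2 and 3]{BMM}, see also \cite{Esakia}. A \textit{co-tree} is a poset whose principal upsets are chains and which has a greatest element, its \textit{co-root}. A \textit{co-forest} is a disjoint union of co-trees. A \textit{bi-Esakia space} is a Priestley space in which $\up U$ and $\down U$ are clopen for every clopen $U$. The clopen upsets of such a space $X$ form a bi-Heyting algebra $X^*$, with
\[
U\to V=X\sm\down(U\sm V)\qquad\text{and}\qquad U\gets V=\up(U\sm V).
\]
The bi-Gödel algebras are, up to isomorphism, the algebras $X^*$ with $X$ a bi-Esakia co-forest. The dual space of $\A$ is denoted by $\A_*$.

We freely use three standard facts about Priestley spaces. The order is a closed relation. Each point of a closed set lies between a minimal and a maximal point of that set. A continuous map from a closed subspace to a nonempty finite discrete set extends continuously to the whole space.

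Let $D$ be a downset of a bi-Esakia co-forest and $Y$ a finite co-forest. A \textit{morphism} $f\colon D\to Y$ is a continuous bi-p-morphism, that is, a continuous map such that
\[
f[\down x]=\down f(x)\qquad\text{and}\qquad f[D\cap\up x]=\up f(x)\qquad\text{for all }x\in D.
\]
Morphisms compose, and a morphism from a nonempty downset to a co-tree is onto. A surjective morphism $X\to Y$ from a bi-Esakia co-forest gives an embedding of $Y^*$ into $X^*$. Since principal upsets are chains, we also have:
\begin{equation}\label{eq restrict}
\text{if $f\colon D\to Y$ is a morphism and $N\subseteq f^{-1}(y)$, then $f$ restricts to a morphism $\down N\to\down y$.}
\end{equation}

Finite co-trees are considered up to isomorphism. We write $Y\leq_pX$ if there is a morphism $X\to Y$, and $Y\emb X$ if $Y$ is isomorphic to a subposet of $X$. The relation $\leq_p$ is a well-founded partial order on finite co-trees.

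\begin{Lemma}[{\cite[Lems.~4.9 and 4.24]{BMM}}]\label{lem formulas}
Let $F$ and $X$ be finite co-trees, $\A\in\bg$, and $\V\subseteq\bg$ a variety.
\benroman
\item $\A\models\beta(F)$ iff $F\not\emb\A_*$.
\item $\V\models\J(F)$ iff $F^*\notin\V$. Moreover, $X^*\models\J(F)$ iff $F\nleq_pX$.
\eroman
\end{Lemma}

In a finite co-tree, minimal points are called \textit{leaves} and immediate predecessors are called \textit{children}. We let $M(x)$ be the multiset of the co-trees $\down z$, where $z$ ranges over the children of $x$. Multisets may appear inside angle brackets, so that $\down x=\tr{M(x)}$ and $\tr{\,}=\bullet$. A point is \textit{thick} if it has at least two children and none of them is a leaf.

Let $\delta(X)$ be the least size of a maximal chain of $X$. We call $X$ \textit{leafy} if $\delta(X)=2$, that is, if some child of its co-root is a leaf. All $\fB_n$ and $\fC_n$ are leafy. A \textit{star} is a finite co-tree into which $\fL_3$ does not embed. The stars are linearly ordered by $\leq_p$, and so are the finite chains. Note also that $\bullet\leq_pX$ always, and that $\fL_2\leq_pX$ unless $X=\bullet$.

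\begin{Lemma}\label{lem rules}
Let $X,Y$ be finite co-trees and $M,M'$ finite multisets of finite co-trees.
\benroman
\item If $M\ll M'$ with respect to $\leq_p$, then there is a morphism from the disjoint union of $M'$ onto that of $M$, and $\tr M\leq_p\tr{M'}$.
\item If $\tr M\leq_pX$ and each member of $M'$ is $\leq_p$-above a member of $M$, then $\tr M\leq_p\tr{X,M'}$. In particular, $X\leq_p\tr X$.
\item If $Y$ is leafy and $Y\leq_p\down x$ for some $x\in X$, then $Y\leq_pX$.
\item A morphism $f\colon X\to Y$ sends each child of $x$ to $f(x)$ or to a child of $f(x)$. If $x$ is minimal in $f^{-1}(y)$, then $M(y)\ll M(x)$.
\item If $Y\leq_pX$, then $\delta(Y)\leq\delta(X)$.
\eroman
\end{Lemma}
\begin{proof}
For (i) and (ii), take the union of the given morphisms and send the new co-root to the co-root of $\tr M$. For (iii), apply (ii) successively at the points above $x$. This is possible because $Y=\tr M$ with $\bullet\in M$.

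(iv) If $z$ is a child of $x$, then $\up f(z)=\{f(z)\}\cup\up f(x)$, which gives the first claim. If $x$ is minimal in $f^{-1}(y)$, its children are therefore sent to children of $y$. Each child $y'$ of $y$ has a preimage below some child $z$ of $x$, and $y'\leq f(z)<y$ forces $f(z)=y'$. Now use \eqref{eq restrict}.

(v) If $x$ is a leaf, then so is its image, and $\up x$ is mapped onto the upset of that image.
\end{proof}

\section{Finite subalgebras of bi-Gödel algebras}\label{sec fin}

Put $\fD_0\coloneqq\bullet$ and $\fD_{n+1}\coloneqq\tr{\fL_2,\fD_n}$. By Lemma \ref{lem rules}(i) and induction, $\fB_n\leq_p\fD_{2n+1}$. The aim of this section is the following substitute for local finiteness.

\begin{Theorem}\label{thm fin}
Let $\A\in\bg$. Suppose that some universal sentence fails in $\A$ but holds in every finite subalgebra of $\A$. Then:
\benroman
\item $\fA_n\emb\A_*$ for every $n$;
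\item $Y^*\in\mathbb V(\A)$ whenever $Y$ is leafy and $Y\leq_p\fD_n$ for some $n$. In particular, $\fB_n^*\in\mathbb V(\A)$ for every $n$.
\eroman
\end{Theorem}

We begin with three lemmas on dual spaces.

\begin{Lemma}\label{lem local}
Let $X$ be a bi-Esakia co-forest, $x\in X$, and $Y$ a finite co-tree with co-root $\rho$.
\benroman
\item The subspace $\down x$ is a bi-Esakia co-tree.
\item The set $O_Y\coloneqq\{z\in X: Y\emb\down z\}$ is open.
\item If there is a morphism $\down x\to Y$, then there are a clopen $N\ni x$ and a morphism $\down N\to Y$ with value $\rho$ on $N$.
\eroman
\end{Lemma}
\begin{proof}
(i) The set $\down x$ is closed, so it is a Priestley space. Its clopen sets have the form $U\cap\down x$ with $U$ clopen in $X$. The upset generated in $\down x$ by such a set is $\up U\cap\down x$. If $x\in U$, the generated downset is $\down x$. Otherwise the closed sets $U\cap\down x$ and $\up x$ are disjoint, so we may shrink $U$ to be disjoint from $\up x$ without changing $U\cap\down x$. The generated downset is then $\down U\cap\down x$.

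(ii) We use induction on $Y=\tr{Y_1,\dots,Y_k}$, the case $k=0$ being trivial. If $z\in O_Y$, there are pairwise incomparable $z_1,\dots,z_k<z$ with $z_i\in O_{Y_i}$. As the order is closed, there are clopen sets $N_i$ with $z_i\in N_i\subseteq O_{Y_i}\sm\{z\}$ such that points from distinct $N_i$ are incomparable. In a co-forest, points below incomparable points are incomparable. Hence $\bigcap_i(\up N_i\sm N_i)$ is a neighbourhood of $z$ contained in $O_Y$.

(iii) The given morphism sends $x$ to $\rho$. Extend it by the value $\rho$ on $\up x$, and then to a continuous $g\colon X\to Y$. The set
\[
G\coloneqq\{z\in X: g[\down z]=\down g(z)\text{ and }g[\up z]=\up g(z)\}
\]
contains $\down x$. It is clopen, being a Boolean combination of the fibres of $g$ and of their upsets and downsets. So $N\coloneqq g^{-1}(\rho)\sm\up(X\sm G)$ is a clopen neighbourhood of $x$ with $\down N\subseteq G$. If $z\leq w\in N$, every point of $\up z\sm\down N$ lies above $w$, and so has the same value $\rho$ as $w$. Therefore $g$ restricts to a morphism on $\down N$.
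\end{proof}

\begin{Lemma}\label{lem cover}
Let $D$ be a clopen downset of a bi-Esakia co-forest, and $c$ a continuous map from $D$ to a finite set. Suppose that each maximal point $z$ of $D$ has a morphism from $\down z$ onto a finite co-tree $Y_z$. Then there are a partition of $D$ into nonempty clopen downsets $D_1,\dots,D_k$, maximal points $z_1,\dots,z_k$ of $D$, and morphisms $D_i\to Y_{z_i}$, such that $c$ has value $c(z_i)$ at all maximal points of $D_i$.
\end{Lemma}
\begin{proof}
For each maximal $z$, take $N_z$ as in Lemma \ref{lem local}(iii). By \eqref{eq restrict}, we may assume that $N_z\subseteq D$ and that $c$ is constant on $N_z$. Each point of $D$ lies below exactly one maximal point of $D$. The clopen set $C_z\coloneqq D\sm\down(D\sm\down N_z)$ consists of the points for which this maximal point belongs to $N_z$. By compactness, finitely many sets $C_{z_i}$ cover $D$. Put $D_i\coloneqq C_{z_i}\sm\bigcup_{j<i}C_{z_j}$ and discard the empty sets. Since $D_i=\down(D_i\cap N_{z_i})$, the required morphisms come from \eqref{eq restrict}.
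\end{proof}

\begin{Lemma}\label{lem graft}
Let $E$ be a nonempty clopen downset of a bi-Esakia co-tree $X$, and put $R\coloneqq X\sm\up E$. Let $Y$ and $T$ be finite co-trees, and suppose that there is a morphism $E\to Y$.
\benroman
\item If $R=\emptyset$, there is a morphism $X\to Y$.
\item If $R\neq\emptyset$ and there is a morphism $R\to T$, there is a morphism $X\to\tr{T,Y}$.
\eroman
\end{Lemma}
\begin{proof}
The space $X$ is the disjoint union of the clopen downsets $E$ and $R$ and the clopen upset $P\coloneqq\up E\sm E$. Use the given morphisms on $E$ and $R$. Send $P\sm\up R$ to the co-root of $Y$, and $P\cap\up R$ to the co-root of $\tr{T,Y}$. This map is continuous and order preserving.

Every point of $P$ lies above a maximal point of $E$, whose downset is mapped onto $Y$. Every point of $P\cap\up R$ also lies above a maximal point of $R$, whose downset is mapped onto $T$. This gives the condition on downsets. The condition on upsets is inherited from $E$ and $R$, using in case (ii) that the co-root of $X$ belongs to $P\cap\up R$.
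\end{proof}

\begin{proof}[Proof of Theorem \ref{thm fin}]
Identify $\A$ with $X^*$, where $X=\A_*$. Fix an assignment refuting the sentence, and let $\Phi$ be the finite set of values of all its subterms. Put $\Psi\coloneqq\Phi\cup\{a\to b,\ a\gets b: a,b\in\Phi\}$. The \textit{colour} of $x\in X$ is $c(x)\coloneqq\{a\in\Psi:x\in a\}$. The map $c$ is continuous and order preserving, colours being ordered by inclusion. A colour \textit{separates} a pair $(a,b)$ if it contains $a$ but not $b$.

As in selective filtration, we look for finite coloured posets that contain enough witnesses. A \textit{sketch} is a finite co-tree $Y$, with co-root $\rho$, together with an order preserving map $d\colon Y\to c[X]$ such that, for all $a,b\in\Phi$ and $y\in Y$:
\begin{itemize}
\item[(S1)] if $(a\gets b)\in d(y)$, then $d(y')$ separates $(a,b)$ for some $y'\leq y$;
\item[(S2)] if $(a\to b)\in d(\rho)\sm d(y)$, then $d(y')$ separates $(a,b)$ for some $y'\geq y$.
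\end{itemize}
It is a sketch \textit{for} $x$ if $d(\rho)=c(x)$. We call $x$ \textit{good} if there are a sketch $(Y,d)$ for $x$ and a morphism $\down x\to Y$. This morphism is not required to preserve colours. By Lemma \ref{lem local}(iii), \eqref{eq restrict} and the continuity of $c$, the good points form an open set.

\medskip\noindent\textit{Step 1: some point is not good.}
Otherwise, Lemma \ref{lem cover} with $D=X$ gives a morphism from $X$ onto a finite disjoint union $(Y,d)$ of sketches, such that the maximal points of $X$ and of $Y$ have the same set of colours. For $a\in\Psi$, define the upset $h(a)\coloneqq\{y\in Y:a\in d(y)\}$. Each $d(y)$ is the colour of a point of $X$, so $h$ preserves the bounds, meets and joins that lie in $\Psi$. For the same reason, and since $d$ is order preserving, all $a,b\in\Phi$ satisfy
\[
h(a)\gets h(b)\subseteq h(a\gets b)\qquad\text{and}\qquad h(a\to b)\subseteq h(a)\to h(b).
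\]
The first inclusion is an equality by (S1). For the second, let $y\notin h(a\to b)$ and let $\rho$ be the maximal point above $y$. If $(a\to b)\in d(\rho)$, then (S2) applies. If not, $d(\rho)$ is the colour of a maximal point of $X$ outside $a\to b$, so it separates $(a,b)$. In both cases $y\notin h(a)\to h(b)$.

The map $h$ is also injective on $\Phi$. Indeed, if $a\nsubseteq b$, then $a\gets b$ contains a maximal point of $X$. Hence $h(a)\gets h(b)=h(a\gets b)\neq\emptyset$, and $h(a)\nsubseteq h(b)$. It follows that the sentence fails in $Y^*$. This is impossible, because $Y^*$ embeds into $\A$.

\medskip
The points that are not good therefore form a nonempty closed set. Fix a minimal point $r$ of this set. In Steps 3 and 4 we work in the bi-Esakia co-tree $\down r$, keeping the colours from $X$.

\medskip\noindent\textit{Step 2: assembling sketches.}
Let $Y_1,\dots,Y_k$ be sketches for points $z_1,\dots,z_k<r$, and suppose that:
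\begin{itemize}
\item[(a)] $c(w)=c(r)$ whenever $z_i<w\leq r$ for some $i$;
\item[(b)] for every $w<r$ there is $i$ with $c(w)\subseteq c(z_i)$.
\end{itemize}
We claim that $\tr{Y_1,\dots,Y_k}$, with its co-root coloured $c(r)$, is a sketch for $r$.

The colouring is order preserving. Condition (S1) needs checking only at the co-root. If $r\in a\gets b$, take $w\leq r$ in $a\sm b$. If $w=r$, the co-root is a witness. Otherwise $(a\gets b)\in c(w)\subseteq c(z_i)$ for some $i$, and $Y_i$ contains a witness.

For (S2), let $y\in Y_i$ and $(a\to b)\in c(r)\sm d(y)$. If $z_i\in a\to b$, we use (S2) in $Y_i$. Otherwise some $w\geq z_i$ in $X$ belongs to $a\sm b$. Every point strictly above $z_i$ is comparable with $r$, so it belongs to $a\to b$ by (a). Thus $w=z_i$, and the co-root of $Y_i$ is a witness.

\medskip\noindent\textit{Step 3: the point $r$ is not isolated in $\down r$.}
Otherwise $D\coloneqq\down r\sm\{r\}$ is a clopen downset of good points, possibly empty. Lemma \ref{lem cover} gives sketches $Y_i$ for maximal points $z_i$ of $D$, together with morphisms $D_i\to Y_i$. Conditions (a) and (b) hold. Sending $r$ to the co-root extends these morphisms to a morphism $\down r\to\tr{Y_1,\dots,Y_k}$. So $r$ is good, a contradiction.

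\medskip\noindent\textit{Step 4: for every $n$, we have $\fA_n\emb\down r$ and there is a morphism $\down r\to\fD_n$.}
This is trivial for $n=0$. Assume it for $n$, and let $f\colon\down r\to\fD_n$ be a morphism. Let $O$ be the set of those $z\leq r$ for which $c(z)=c(r)$, $\fA_n\emb\down z$, and $f(z)$ is the co-root. By Lemma \ref{lem local}(ii), $O$ is an open neighbourhood of $r$. By Step 3, it contains a point $x<r$, which is good. Let $Y$ be a sketch witnessing this. By Lemma \ref{lem local}(iii) and \eqref{eq restrict}, there is a clopen $N$ with $x\in N\subseteq O$ such that $E\coloneqq\down N$ has morphisms onto both $Y$ and $\fD_n$.

Put $R\coloneqq\down r\sm\up E$. Since $Y$ is also a sketch for $r$, Lemma \ref{lem graft}(i) shows that $R\neq\emptyset$. As $r\notin R$, all points of $R$ are good. Lemma \ref{lem cover} gives a partition $R_1,\dots,R_k$ of $R$, sketches $T_i$ for maximal points $z_i$ of $R$, and morphisms $R_i\to T_i$.

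We claim that $\{T_1,\dots,T_k\}$ has no $\leq_p$-least element. If $T_j$ were least, there would be a morphism $R\to T_j$. Lemma \ref{lem graft}(ii) would then give a morphism $\down r\to\tr{T_j,Y}$. Any $w$ with $z_j<w\leq r$ belongs to $\up E\sm E$, so it lies above a point of $N$ and has colour $c(r)$. As $c(x)=c(r)$, the two points $z_j$ and $x$ satisfy (a) and (b). By Step 2, $r$ would be good. This proves the claim.

Consequently, no $T_i$ is a singleton, some $T_i$ is not a star, and some $T_i$ is not a chain. The first fact yields a morphism $R\to\fL_2$. By Lemma \ref{lem graft}(ii), we obtain a morphism $\down r\to\tr{\fL_2,\fD_n}=\fD_{n+1}$.

Each $T_i$ is the image of the downset of a maximal point of $R_i$. Finite chains lift along morphisms, and images of chains are chains. So the other two facts give $\fL_3\emb R$ and $\fF\emb R$. The points of $R$ are incomparable with those of $\down x$, and $\fA_n\emb\down x$. Hence $\fA_{n+1}\emb\down r$.

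\medskip
Step 4 proves (i). For (ii), let $Y\leq_p\fD_n$ be leafy, so that there is a morphism $\down r\to Y$. Let $m$ be the maximal point of $X$ above $r$. Lemma \ref{lem local}(iii) and Lemma \ref{lem graft}, with $T=\bullet$, give a morphism from $\down m$ onto $Y$ or onto $\tr{\bullet,Y}$. Since $Y\leq_p\tr{\bullet,Y}$ by Lemma \ref{lem rules}(iii), in both cases $Y^*$ embeds into $(\down m)^*$. Finally, $\down m$ is closed and is both an upset and a downset of $X$, so $(\down m)^*$ is a homomorphic image of $\A$.
\end{proof}

\section{Counting the varieties that omit an alternating comb}\label{sec count}

A \textit{universal class} is a class of algebras axiomatized by universal sentences. Varieties and quasivarieties are examples. We can now state our main result.

\begin{Theorem}\label{main thm}
Let $\mathsf U$ be a universal class of bi-Gödel algebras that validates $\beta(\fA_n)$ or validates $\J(\fB_n)$, for some $n$. Then $\mathsf U$ is finitely axiomatizable, and its universal theory is decidable and coincides with that of its finite members. In particular, there are exactly $\aleph_0$ such varieties, and exactly $\aleph_0$ such quasivarieties.
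\end{Theorem}

In view of Theorem \ref{thm fin}, what remains is a problem about finite co-trees. Sets of finite co-trees are always ordered by $\leq_p$. If $x$ is a point of a finite co-tree $X$, the \textit{teeth of $X$ along $x$} are the co-trees $\down z$, where $z$ is maximal among the points incomparable with $x$.

\begin{defi}
Let $\cP$ and $\cW$ be sets of finite co-trees.
\benroman
\item $\mathsf B(\cP)\coloneqq\{\tr M:M\in\cP^\#\}$. This set always contains $\bullet$.
\item $\mathsf S_\cW(\cP)$ is the set of finite co-trees that have a point $x$ such that $\down x\in\cP$ and all teeth along $x$ belong to $\cW$.
\item $\mathsf K(\cP)$ is the closure of $\cP$ under the operations $X\mapsto\tr X$ and $(X_1,\dots,X_k)\mapsto\tr{\bullet,X_1,\dots,X_k}$, for all $k\geq0$.
\eroman
\end{defi}

If $\cP$ is a BPO, then so is $\mathsf B(\cP)$, by Theorem \ref{thm multi} and Lemma \ref{lem rules}(i). This is the idea behind the inductive step of \cite{Martins}. We show that the other two constructions also preserve BPOs.

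\begin{Lemma}\label{lem segment}
If $\cP$ is a BPO and $\cW$ is linearly ordered, then $\mathsf S_\cW(\cP)$ is a BPO.
\end{Lemma}
\begin{proof}
The members of $\cW$ are ordered by size, so $\cW$ is a well-order. Hence the disjoint union $Q$ of $\cP$, $(\cW^\#,\ll)$ and a singleton $\{*\}$ is a BPO.

For each $X\in\mathsf S_\cW(\cP)$, fix a witnessing point $x$ and list $\up x$ as $x=x_0<\dots<x_k$. For $1\leq i\leq k$, write $\down x_i=\tr{\down x_{i-1},M_i}$, where $M_i\in\cW^\#$. Let $w_i$ be the least size of a member of $M_i$, or $\omega$ if $M_i$ is empty. Put $w_0\coloneqq\omega$. We encode $X$ by the weighted word
\[
\pi(X)\coloneqq(\down x_0)\,w_0\,M_1\,w_1\dots M_k\,w_k\,{*}
\]
over $Q$. By Lemma \ref{lem gap}, it suffices to show that $\pi(X)\sqsubseteq\pi(X')$ implies $X\leq_pX'$.

Use primes for the data of $X'$, and let $j$ witness $\pi(X)\sqsubseteq\pi(X')$. Then $j(0)=0$ and $j(k+1)=k'+1$. We prove by induction on $l\leq k'$ that
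\[
j(i)\leq l<j(i+1)\quad\text{implies}\quad\down x_i\leq_p\down x'_l.
\]
For $l=0$ this is the comparison of the first letters. If $l=j(i)>0$, then $\down x_{i-1}\leq_p\down x'_{l-1}$ and $M_i\ll M'_l$, so Lemma \ref{lem rules}(i) applies. If $l>j(i)$, then $\down x_i\leq_p\down x'_{l-1}$ and $w_i\leq w'_l$. In this case either $M'_l$ is empty, or $i\geq1$ and $M_i$ has a member that is $\leq_p$-below all members of $M'_l$. So Lemma \ref{lem rules}(ii) applies. Taking $l=k'$ and $i=k$ gives $X\leq_pX'$.
\end{proof}

The next proof adapts Nash-Williams' proof of Kruskal's theorem \cite{NW}.

\begin{Lemma}\label{lem kruskal}
If $\cP$ is a BPO containing $\bullet$, then $\mathsf K(\cP)$ is a BPO.
\end{Lemma}
\begin{proof}
Let $\mathcal H$ be the set of all $\tr{\bullet,X_1,\dots,X_k}$ with $X_1,\dots,X_k\in\mathsf K(\cP)$. For each $X\in\mathsf K(\cP)$, fix $X^\circ\in\cP\cup\mathcal H$ and $m(X)\in\omega$ such that $X$ arises from $X^\circ$ by $m(X)$ applications of $Y\mapsto\tr Y$. By Lemma \ref{lem rules}(i) and (ii), if $m(X)\leq m(Y)$ and $X^\circ\leq_pY^\circ$, then $X\leq_pY$. Since $\omega$ and $\cP$ are BPOs, we obtain:
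\begin{itemize}
\item[$(\dagger)$] every bad array $g$ in $\mathsf K(\cP)$ has a restriction on which $S\mapsto g(S)^\circ$ is a bad array in $\mathcal H$.
\end{itemize}

Suppose that $\mathsf K(\cP)$ is not a BPO. By $(\dagger)$, there is a bad array in $\mathcal H$. Take a minimal one $f$, using $\leq_p$ itself as the partial ranking of $\mathcal H$. Encode each $\tr M\in\mathcal H$ by a word that lists $M$, with all weights $0$. If the word of $\tr M$ is $\sqsubseteq$-below that of $\tr{M'}$, then $M\ll M'$, because the unmatched members of $M'$ can be sent to $\bullet\in M$. Hence $\tr M\leq_p\tr{M'}$.

The words of the $f(S)$ thus form a bad array. By Lemma \ref{lem gap} and $(\dagger)$, there is a bad array $h$ in $\mathcal H$ such that each $h(S)$ is a proper principal downset of $f(S)$. As $h(S)$ is leafy, Lemma \ref{lem rules}(iii) gives $h(S)<_pf(S)$. This contradicts the minimality of $f$.
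\end{proof}

\begin{Proposition}\label{prop A}
For every $n$, the set $\mathcal O_n$ of finite co-trees $X$ with $\fA_n\not\emb X$ is a BPO.
\end{Proposition}
\begin{proof}
The set $\mathcal O_0$ is empty. Write $\fA_{n+1}=\tr{T,\fA_n}$, and let $\cW$ be the set of finite co-trees into which $T$ does not embed. This is the set of stars if $T=\fL_3$, and the set of chains if $T=\fF$. In both cases it is linearly ordered. By induction and Lemma \ref{lem segment}, it suffices to show $\mathcal O_{n+1}\subseteq\mathsf S_\cW(\mathsf B(\mathcal O_n))$.

Let $X\in\mathcal O_{n+1}$. If $X\in\mathcal O_n$, its co-root is a witnessing point. Otherwise, take $x$ minimal with $\fA_n\emb\down x$. By minimality, $\down x\in\mathsf B(\mathcal O_n)$. A copy of $T$ in a tooth along $x$, a copy of $\fA_n$ in $\down x$, and the co-root of $X$ would together form a copy of $\fA_{n+1}$. Hence all teeth along $x$ belong to $\cW$.
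\end{proof}

\begin{Proposition}\label{prop B}
For every $n$, the set of finite co-trees $X$ with $\fB_n\nleq_pX$ is a BPO.
\end{Proposition}
\begin{proof}
Let $\mathcal U_k$ be the set of finite co-trees in which every chain has fewer than $k$ thick points, so that $\mathcal U_0=\emptyset$. We have
\[
\mathcal U_{k+1}\subseteq\mathsf K(\mathsf B(\mathcal U_k)),
\]
by induction on the size of $X\in\mathcal U_{k+1}$. Indeed, if $X=\bullet$ or its co-root is thick, then $X\in\mathsf B(\mathcal U_k)$. Otherwise $X$ is obtained from smaller members of $\mathcal U_{k+1}$ by one of the operations defining $\mathsf K$. By Lemma \ref{lem kruskal}, every $\mathcal U_k$ is a BPO.

It remains to show that $\fB_n\leq_pX$ whenever $X\notin\mathcal U_{2n+1}$. Take thick points $x_0<\dots<x_{2n}$ in $X$. We prove $\fB_j\leq_p\down x_{2j}$ by induction on $j\leq n$, the case $j=0$ being clear.

Assume this for some $j<n$, and let $z$ be the child of $x_{2j+1}$ with $x_{2j}\leq z$. By Lemma \ref{lem rules}(iii), $\fB_j\leq_p\down z$. The point $x_{2j+1}$ has other children, and the downset of each of them maps onto $\fL_2$. Thus $\tr{\fL_2,\fB_j}\leq_p\down x_{2j+1}$. Some point below $x_{2j+2}$ is incomparable with $x_{2j+1}$. So Lemma \ref{lem graft}(ii), with $E=\down x_{2j+1}$ and $T=\bullet$, gives $\fB_{j+1}\leq_p\down x_{2j+2}$. This completes the induction, and Lemma \ref{lem rules}(iii) yields $\fB_n\leq_pX$.
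\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Let $\V\supseteq\mathsf U$ be one of the varieties $\bg+\beta(\fA_n)$ and $\bg+\J(\fB_n)$. By Lemma \ref{lem formulas} and Theorem \ref{thm fin}, each member of $\V$ satisfies every universal sentence that holds in all its finite subalgebras. So $\mathsf U$ has the same universal theory as its finite members. Moreover, a member of $\V$ belongs to $\mathsf U$ iff all its finite subalgebras do.

By Lemma \ref{lem formulas} and Propositions \ref{prop A} and \ref{prop B}, the finite co-trees with duals in $\V$ form a BPO $\cP$. The dual of a finite member of $\V$ is the disjoint union of a multiset in $\cP^\#$. By Theorem \ref{thm multi} and Lemma \ref{lem rules}(i), the finite members of $\V$ form a BPO under embeddability, up to isomorphism. Hence there are only finitely many minimal finite algebras $\mathbf B_1,\dots,\mathbf B_k$ in $\V\sm\mathsf U$, and
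\[
\mathsf U=\{\A\in\V:\text{no $\mathbf B_i$ embeds into $\A$}\}.
\]
Omitting a given finite subalgebra is expressed by one universal sentence, and $\V$ is finitely axiomatizable. Therefore so is $\mathsf U$. If $\mathsf U$ is a variety or a quasivariety, compactness gives a finite basis of equations or quasi-equations, respectively.

Decidability follows as usual, by searching in parallel for a proof and for a finite counterexample. Finally, there are only countably many finite axiomatizations, while the varieties $\mathbb V(\fL_k^*)$ are pairwise distinct and all validate $\beta(\fA_1)$.
\end{proof}

By algebraizability, every finitary extension of $\bigd$ that proves some $\beta(\fA_n)$ or some $\J(\fB_n)$ is thus axiomatized by finitely many axioms and rules, has the finite model property, and is decidable.

\begin{Remark}\label{rem strict}
We have $\fC_n\emb\fA_n$ and $\fC_n\leq_p\fC_{2n+1}\leq_p\fB_n$. So by Theorem \ref{thm lf}, every locally finite variety satisfies both hypotheses of Theorem \ref{main thm}. The same is true of $\V_{FC}$, which is not locally finite. Indeed, $\fA_2$ has two incomparable non-leaves and $\fB_1$ has a thick point, whereas finite combs have neither. By Lemma \ref{lem rules}(iv), thick points of an image come from thick points. Hence $\V_{FC}$ validates $\beta(\fA_2)$ and $\J(\fB_1)$.

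The two hypotheses are independent. The co-tree $\fA_4$ has two incomparable points whose downsets are not chains, so it embeds into no $\fB_n$. Thus $\bg+\beta(\fA_4)$ refutes every $\J(\fB_n)$. On the other hand, by adding leaves we can embed any finite co-tree into one without thick points. Thus $\bg+\J(\fB_1)$ refutes every subframe formula.
\end{Remark}

\section{Antichains of co-trees and optimality}\label{sec anti}

Suppose a variety $\V\subseteq\bg$ contains the duals of an infinite $\leq_p$-antichain. By Lemma \ref{lem formulas}(ii), distinct subsets of the antichain generate distinct varieties, so $\V$ has $2^{\aleph_0}$ subvarieties. This is Jankov's method, which was applied to $\bg$ in \cite[Sec.~4]{BMM}, where an infinite antichain of finite co-trees already appears. We need antichains with prescribed properties, and start with a general periodic construction.

\begin{Lemma}\label{lem periodic}
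Let $M_0$ and $M_1$ be finite multisets of finite co-trees, each having a member that is $\leq_p$-above no member of the other. Let $H$ be a finite co-tree with more points than any member of $M_0$ or $M_1$. Reading the index of $M_m$ modulo $2$, put
\[
Z_0\coloneqq\tr H\qquad\text{and}\qquad Z_{m+1}\coloneqq\tr{Z_m,M_m}.
\]
Then $Z_m\leq_pZ_k$ implies $m=k$.
\end{Lemma}
\begin{proof}
Let $f\colon Z_k\to Z_m$ be a morphism. Comparing sizes gives $k\geq m$. Suppose $k\geq1$. By Lemma \ref{lem rules}(iv), each member of $M_{k-1}$ is mapped onto $Z_m$ or onto the downset of a child of its co-root. It is too small to be mapped onto $H$ or onto any $Z_j$. Hence $m\geq1$, and each member of $M_{k-1}$ is $\leq_p$-above a member of $M_{m-1}$. This shows that $Z_m\leq_pZ_k$ always implies $m\equiv k\pmod 2$, and it proves the lemma for $m=0$.

Now let $m\geq1$ and argue by induction. By the above, any preimage of the co-root of $Z_{m-1}$ lies in $Z_{k-1}$. So $f$ maps $Z_{k-1}$ onto $Z_m$ or onto $Z_{m-1}$. Parity excludes the first case. In the second, the induction hypothesis gives $k=m$.
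\end{proof}

The second construction is recursive. Put $\fR_0\coloneqq\fL_5$ and $\fR_1\coloneqq\fL_4$. For $m\geq2$, put
\[
\fR_m\coloneqq\tr{G_{0,m},\dots,G_{m-2,m}},\qquad\text{where}\qquad G_{i,m}\coloneqq\tr{\bullet,\underbrace{\fR_i,\dots,\fR_i}_{|\fR_{m-1}|\text{ copies}}}.
\]

\begin{Lemma}\label{lem recursive}
The set $\{\fR_m:m\geq1\}$ is an infinite antichain.
\end{Lemma}
\begin{proof}
The sizes increase strictly from $\fR_1$ on. So it suffices to prove, by induction on $m\geq0$, that $\fR_m\nleq_p\fR_k$ for all $k>m$. For $m\leq1$ this follows from Lemma \ref{lem rules}(v), since $\delta(\fR_0)=5$, $\delta(\fR_1)=4$, and $\delta(\fR_k)=3$ for $k\geq2$.

Let $2\leq m<k$, and suppose there is a morphism $\fR_k\to\fR_m$. As $m-1\leq k-2$, the co-root of $\fR_k$ has a child with downset $G_{m-1,k}$. This downset is mapped onto $\fR_m$ or onto some $G_{i,m}$ with $i\leq m-2$. The first case is impossible because $\delta(G_{m-1,k})=2$.

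In the second case, let $x\in G_{m-1,k}$ be a minimal preimage of the co-root of $G_{i,m}$. By Lemma \ref{lem rules}(iv), $x$ has more than $|\fR_{m-1}|$ children, so it is the co-root of $G_{m-1,k}$. The same lemma then gives $\fR_i\leq_p\fR_{m-1}$. This contradicts the induction hypothesis for $i$.
\end{proof}

Consider the following properties of a finite co-tree $F$:
\begin{itemize}
\item[(P1)] every point has at most two children;
\item[(P2)] $\delta(\down y)\leq3$ for every $y\in F$;
\item[(P3)] every non-leaf has a child whose downset is a chain;
\item[(P4)] $\delta(F)\leq2$;
\item[(P5)] every child of a thick point has a leafy downset.
\end{itemize}

\begin{Lemma}\label{lem five}
Each of \emph{(P1)--(P5)} is inherited by bi-p-morphic images. For each of them, there is an infinite antichain all of whose members have that property.
\end{Lemma}
\begin{proof}
Let $X\to Y$ be a morphism and $x$ a minimal preimage of $y\in Y$. Then $\down y\leq_p\down x$ and $M(y)\ll M(x)$. Together with Lemma \ref{lem rules}(v), this shows that (P1)--(P4) are inherited. If $y$ is thick, then so is $x$. If moreover all members of $M(x)$ are leafy, then those of $M(y)$ have $\delta\leq2$ and are not singletons. So (P5) is inherited too.

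For the first three antichains, apply Lemma \ref{lem periodic} to the following data.
\[
\begin{array}{c|ccc}
 & M_0 & M_1 & H\\ \hline
\text{(P1)} & [\fL_3] & [\fF] & \fL_4\\
\text{(P2)} & [\fC_2] & [\tr{\bullet,\bullet,\bullet}] & \tr{\bullet,\bullet,\bullet,\bullet}\\
\text{(P3)} & [\fL_4,\fF] & [\fL_3] & \fL_5
\end{array}
\]
Its hypothesis holds because distinct co-trees of equal size are $\leq_p$-incomparable, and $\fL_4\nleq_p\fL_3$. In each row, the stated property is immediate from the definition of the $Z_m$.

For (P4), use the co-trees $\tr{\bullet,\tr{Z_m}}$, with $Z_m$ from the first row. Given a morphism $\tr{\bullet,\tr{Z_k}}\to\tr{\bullet,\tr{Z_m}}$, let $x$ be a minimal preimage of the co-root of $\tr{Z_m}$. Then $[Z_m]\ll M(x)$, so $M(x)$ is nonempty and all its members have at least five points. The only such $x$ is the co-root of $\tr{Z_k}$. Hence $Z_m\leq_pZ_k$, and $m=k$.

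For (P5), use Lemma \ref{lem recursive}. Every thick point of $\fR_m$ is the co-root of a copy of some $\fR_j$ with $j\geq3$, and the $G_{i,j}$ are leafy.
\end{proof}

\begin{Lemma}\label{lem images}
If $F$ satisfies \emph{(P1)--(P5)}, then $F\leq_p\fB_n$ for some $n$.
\end{Lemma}
\begin{proof}
We use induction on $|F|$. If $|F|\leq2$, take $n=0$. Otherwise $F=\tr{\bullet,G}$ by (P1) and (P4). By Lemma \ref{lem rules}(i), it suffices to show $G\leq_p\tr{\fL_2,\fB_n}$ for some $n$. Note that all the properties except (P4) pass to principal downsets.

If $\delta(G)\leq2$, the induction hypothesis and Lemma \ref{lem rules}(iii) give $G\leq_p\fB_n\leq_p\tr{\fL_2,\fB_n}$ for some $n$. Otherwise $\delta(G)=3$ by (P2). If the co-root of $G$ has one child, then $G=\fL_3$ by (P3), and $\fL_3\leq_p\tr{\fL_2,\fB_0}$. If it has two children, it is thick. By (P3) and (P5), we then have $G=\tr{\fL_2,G'}$ with $G'$ leafy. The induction hypothesis gives $G'\leq_p\fB_n$ for some $n$, whence $G\leq_p\tr{\fL_2,\fB_n}$.
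\end{proof}

\begin{Theorem}\label{thm optimal}
The following hold.
\benroman
\item Let $\V$ be axiomatized over $\bg$ by $\{\beta(F):F\in\mathcal F\}$, where $\mathcal F$ is a set of finite co-trees. Then $\V$ is Specht iff some member of $\mathcal F$ order embeds into some $\fA_n$.
\item Let $\V=\bg+\J(F)$, where $F$ is a finite co-tree. Then $\V$ is Specht iff $F\leq_p\fB_n$ for some $n$, iff $F$ satisfies \emph{(P1)--(P5)}.
\eroman
In both cases, if $\V$ is not Specht, then it has $2^{\aleph_0}$ subvarieties.
\end{Theorem}
\begin{proof}
(i) If $F\emb\fA_n$ for some $F\in\mathcal F$, then $\V\models\beta(\fA_n)$ and Theorem \ref{main thm} applies. Suppose there is no such $F$ and $n$. The antichain used for (P1) satisfies $Z_0=\fL_5\emb\fA_4$, and so $Z_m\emb\fA_{m+4}$ by induction. Hence no member of $\mathcal F$ embeds into any $Z_m$. Thus $\V$ contains every $Z_m^*$. It therefore has $2^{\aleph_0}$ subvarieties and is not Specht.

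(ii) If $F$ satisfies (P1)--(P5), then $F\leq_p\fB_n$ for some $n$, by Lemma \ref{lem images}. If $F\leq_p\fB_n$, then $\fB_n^*\notin\V$, so $\V\models\J(\fB_n)$ and $\V$ is Specht by Theorem \ref{main thm}. Finally, suppose $F$ fails one of the five properties. By Lemma \ref{lem five}, there is an infinite antichain none of whose members has $F$ as an image. Their duals lie in $\V$, so $\V$ has $2^{\aleph_0}$ subvarieties and is not Specht.
\end{proof}

\begin{Corollary}\label{cor intersection}
The intersection of all non-finitely axiomatizable varieties of bi-Gödel algebras is $\mathbb V(\{\fB_n^*:n\in\omega\})$.
\end{Corollary}
\begin{proof}
Call the intersection $\mathsf W$. It contains every $\fB_n^*$, by Theorem \ref{main thm} and Lemma \ref{lem formulas}(ii).

If $F$ fails one of (P1)--(P5), then $\bg+\J(F)$ has a non-finitely axiomatizable subvariety by Theorem \ref{thm optimal}, so $F^*\notin\mathsf W$. By Lemma \ref{lem images}, every finite member of $\mathsf W$ is therefore a product of algebras that embed into some $\fB_n^*$.

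It remains to see that $\mathsf W$ is generated by its finite members. The leafy co-tree $Y\coloneqq\tr{\bullet,\fD_3}$ satisfies $Y\leq_p\fD_4$. It fails (P5), since the co-root of $\fD_3$ is thick and $\fD_2$ is not leafy. Hence $Y^*\notin\mathsf W$. By Theorem \ref{thm fin}(ii), every member of $\mathsf W$ satisfies all equations that hold in its finite subalgebras.
\end{proof}

\end{document}
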